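\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\diver}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{\ast}{\rightharpoonup}}

\title{A short existence proof for a Cahn--Hilliard model\\
coupled to viscoelasticity with large deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorems of Agosti, Colli, Garcke and Rocca for a Cahn--Hilliard system coupled to Eulerian Neo--Hookean viscoelasticity with a phase-dependent modulus. The Galerkin ansatz is made for the Piola stress instead of the deformation gradient. The approximate problem is then an ordinary differential equation which obeys the exact energy identity, and a duality argument gives the strong convergence of the deformation gradient. No fixed point map and no auxiliary regularization are needed, and a single passage to the limit covers two and three space dimensions. The proof also shows that the viscous term in the chemical potential, previously required in three dimensions, can be dropped. We assume that the initial energy is finite. This is implicit in the original proof, and we show that the three-dimensional statement is false without it.
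\end{abstract}

\section{Introduction}
Phase separation in soft materials is often described by a Cahn--Hilliard equation whose free energy contains an elastic part. For large deformations it is convenient to work in Eulerian coordinates, where the deformation gradient $\bF$ is an unknown transported by the velocity $\bv$. Agosti, Colli, Garcke and Rocca \cite{acgr} derived a family of such models from mixture theory. They analyzed the one with the elastic energy density
\[
w(\phi,\bF)=\tfrac12 f(\phi)\bigl(|\bF|^2-d\bigr),\qquad
\partial_\phi w=\tfrac12 f'(\phi)\bigl(|\bF|^2-d\bigr),\qquad
\partial_{\bF}w=f(\phi)\bF,
\]
where $\phi$ is the phase field and $d\in\{2,3\}$ is the dimension. Their system reads
\begin{equation}\label{eqn:system}
\begin{cases}
-\nu\Delta\bv+\nabla\pi=\bigl(\mu-\partial_\phi w(\phi,\bF)\bigr)\nabla\phi+\diver\bigl(f(\phi)\bF\bF^T\bigr),\qquad \diver\bv=0,\\[2pt]
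\partial_t\bF+(\bv\cdot\nabla)\bF-(\nabla\bv)\bF-\lambda\Delta\bigl(f(\phi)\bF\bigr)=\mathbf 0,\\[2pt]
\partial_t\phi+\bv\cdot\nabla\phi-\diver\bigl(b(\phi)\nabla\mu\bigr)=0,\\[2pt]
\mu=-\Delta\phi+\psi'(\phi)+\partial_\phi w(\phi,\bF)+\delta\,\partial_t\phi
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, with
\begin{equation}\label{eqn:bc}
\bv=\mathbf 0,\qquad \partial_{\mathbf n}\bigl(f(\phi)\bF\bigr)=\mathbf 0,\qquad
b(\phi)\partial_{\mathbf n}\mu=\partial_{\mathbf n}\phi=0\qquad\text{on }\partial\Omega\times(0,T).
\end{equation}
The remaining unknowns are the pressure $\pi$ and the chemical potential $\mu$. The mobility $b$, the potential $\psi$, the modulus $f$ and the constants $\nu,\lambda>0$, $\delta\ge0$ are given. The main results of \cite{acgr}, Theorems 4.1 and 4.2 there, provide global weak solutions for $d=2$, $\delta=0$ and for $d=3$, $\delta>0$. (We quote \cite{acgr} from its arXiv version.)

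Several related systems have been studied. The same authors \cite{acgr2} treat more general elastic energies in three dimensions, after adding $|\nabla\bF|^2$ to the energy density and introducing the variable dual to $\bF$ as a further unknown. Liu and Trautwein \cite{liu} solve a two-dimensional Oldroyd-B model with a phase-dependent modulus by regularization and time discretization. We refer to \cite{brunk,gkt} for other viscoelastic phase field models. These works concern different equations, and the only existence proof for \eqref{eqn:system} that we know of is the original one.

That proof is shaped by two obstacles. The first is that the energy estimate requires the test function $f(\phi)\bF$, which leaves the Galerkin space of $\bF$. For this reason, following \cite{benesova}, the equation for $\bF$ is solved separately in \cite{acgr}, by an inner Galerkin scheme. It is then coupled to the other equations by Schauder's theorem, with two auxiliary time derivatives that are removed afterwards. The second obstacle is that the energy controls the space derivatives of $f(\phi)\bF$, whereas the equation controls the time derivative of $\bF$. In \cite{acgr} this is overcome by estimating $\nabla\bF$ if $d=2$, and by estimating $\partial_t(f(\phi)\bF)$ if $d=3$. The latter estimate uses $\delta>0$.

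In the present paper both obstacles are removed by one choice. We take the Piola stress $\bG=f(\phi)\bF$ as the Galerkin unknown and \emph{define} $\bF_m:=\bG_m/f(\phi_m)$ pointwise. Compared with \cite{acgr}, this has the following consequences.
\begin{itemize}
\item The test function $\bG_m$ is admissible. Approximate solutions are given by Peano's theorem and satisfy the energy identity.
\item If $P_m$ is the Galerkin projection, then $\int_\Omega\bF_m:\bG_m=\int_\Omega P_m\bF_m:\bG_m$. Here the first factor is compact in $(H^1)'$ and the second is bounded in $H^1$. This forces $\bF_m$ to converge strongly, with no bound on $\nabla\bF_m$ or $\partial_t\bG_m$.
\item There is only one limit, $m\to\infty$, and it is the same for $d=2,3$ and all $\delta\ge0$. In particular we obtain the case $d=3$, $\delta=0$, which is not covered in \cite{acgr}.
\end{itemize}

The underlying ideas are known from other settings. Approximating the variable dual to the one under the time derivative is the approach of Alt and Luckhaus \cite{altluckhaus}, and it underlies the entropy method for cross-diffusion systems \cite{juengel}. Passing to the limit in a product with one factor regular in space and the other in time is also classical; see \cite{altluckhaus}, \cite[Lemma 5.1]{lions} and \cite[Section 2]{moussa}. The Cahn--Hilliard equation is discretized in the usual way, as in \cite{elliott}. The a priori bounds, including the two-dimensional bound on $\nabla\bF$, are those found in \cite{acgr}. We prove them again for our scheme, and no result of \cite{acgr} is used.

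Section \ref{sec:notation} fixes the notation. Section \ref{sec:existence} contains the theorem, its proof and the example on the initial energy. Section \ref{sec:conclusion} closes the paper. For the derivation of the model we refer to \cite[Section 3]{acgr}.

\section{Notation}\label{sec:notation}
We put $\Omega_T:=\Omega\times(0,T)$. The symbols $L^s$, $H^k$ stand for the Lebesgue and Sobolev spaces on $\Omega$ of scalar, vector or matrix fields, and $L^r(X):=L^r(0,T;X)$. Matrices carry the Frobenius product $\mathbf A:\mathbf B$ and its norm. We write $(\cdot,\cdot)$ for the integral over $\Omega$ of the scalar product of two fields, $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot,\cdot\rangle$ for the pairing of $(H^1)'$ with $H^1$. Further, $H^2_N:=\{u\in H^2:\partial_{\mathbf n}u=0\text{ on }\partial\Omega\}$, and $H^1_{0,\diver}$ is the $H^1$ closure of the solenoidal fields in $C_c^\infty(\Omega;\R^d)$. Constants $C$ may depend on the data, but not on $m$ or $t$.

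Let $e_0,e_1,\dots\in C^\infty(\overline\Omega)$ be an orthonormal basis of $L^2$ made of eigenfunctions of the Neumann Laplacian, with $e_0$ constant. Let $W_m:=\operatorname{span}\{e_0,\dots,e_m\}$, and let $P_m$ be the $L^2$-orthogonal projection onto $W_m$, applied entrywise to matrices. Recall that $\|P_mu\|_{H^1}\le\|u\|_{H^1}$, and that $P_mu\to u$ in each of the spaces $L^2$, $H^1$, $H^2_N$ to which $u$ belongs. Finally, we fix a sequence of solenoidal fields in $C_c^\infty(\Omega;\R^d)$ that is dense in $H^1_{0,\diver}$, and call $U_m$ the span of its first $m$ members.

\section{Global existence of a weak solution}\label{sec:existence}
Our hypotheses are the following.
\begin{itemize}
\item[\textbf{A0}] $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with $C^\infty$ boundary.
\item[\textbf{A1}] $b$ is continuous and $0<b_0\le b\le b_1$ on $\R$.
\item[\textbf{A2}] $\psi\in C^1(\R)$ is the sum of a convex function $\psi_+$ and a concave function $\psi_-$, and
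\[
\psi(s)\ge-c_2,\qquad|\psi'(s)|\le c_1(1+|s|^p),\qquad|\psi_-''(s)|\le c_1(1+|s|^q)\qquad(s\in\R).
\]
The exponents $p,q\ge0$ are arbitrary if $d=2$, and satisfy $p<6$, $q<4$ if $d=3$.
\item[\textbf{A3}] $f\in C^1(\R)$, with $0<f_{\min}\le f\le1$ and $|f'|\le f_1$ on $\R$.
\item[\textbf{A4}] $\bF_0\in L^2$, $\phi_0\in H^1$ and $\psi(\phi_0)\in L^1$.
\end{itemize}

\begin{rem}\label{rem:assumptions}
These are the hypotheses of \cite{acgr}, with two differences. First, we do not ask $f'$ to be Lipschitz continuous. Second, we state the condition $\psi(\phi_0)\in L^1$. It follows from $\phi_0\in H^1$ unless $d=3$ and $5<p<6$. In that range it is used tacitly in \cite{acgr}, where the initial energy is bounded by a constant, and Proposition \ref{prop:example} shows that it cannot be omitted.
\end{rem}

\begin{thm}\label{thm:main}
Let $T,\nu,\lambda>0$ and $\delta\ge0$, and assume \textbf{A0}--\textbf{A4}. Then \eqref{eqn:system}--\eqref{eqn:bc} has a weak solution in the following sense. There are
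\begin{align*}
&\bv\in L^2(H^1_{0,\diver}),\qquad\mu\in L^2(H^1),\\
&\bF\in L^\infty(L^2),\qquad\bG:=f(\phi)\bF\in L^\infty(L^2)\cap L^2(H^1),\qquad\partial_t\bF\in L^{4/3}((H^1)'),\\
&\phi\in L^\infty(H^1)\cap L^{4/d}(H^2),\qquad\partial_t\phi\in L^2((H^1)'),
\end{align*}
such that, for a.e.\ $t\in(0,T)$ and all $\bu\in H^1_{0,\diver}$, $\bS\in H^1(\Omega;\R^{d\times d})$ and $\xi,\chi\in H^1(\Omega)$,
\begin{subequations}\label{eqn:weak}
\begin{align}
\nu(\nabla\bv,\nabla\bu)&=\bigl((\mu-\partial_\phi w(\phi,\bF))\nabla\phi,\bu\bigr)-(\bG\bF^T,\nabla\bu),\label{eqn:v}\\
\langle\partial_t\bF,\bS\rangle&=(\bF,(\bv\cdot\nabla)\bS)+((\nabla\bv)\bF,\bS)-\lambda(\nabla\bG,\nabla\bS),\label{eqn:F}\\
\langle\partial_t\phi,\xi\rangle&=-(\bv\cdot\nabla\phi,\xi)-(b(\phi)\nabla\mu,\nabla\xi),\label{eqn:phi}\\
(\mu,\chi)&=(\nabla\phi,\nabla\chi)+(\psi'(\phi)+\partial_\phi w(\phi,\bF),\chi)+\delta\langle\partial_t\phi,\chi\rangle.\label{eqn:mu}
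\end{align}
\end{subequations}
The functions $\bF$ and $\phi$ are weakly continuous on $[0,T]$ with values in $L^2$ and $H^1$, respectively, and $\bF(0)=\bF_0$, $\phi(0)=\phi_0$ a.e.\ in $\Omega$. Moreover:
\begin{itemize}
\item[(i)] if $d=2$, then $\bF\in L^2(H^1)$ and $\partial_t\bF\in L^{2-h}((H^1)')$ for every $h\in(0,1]$;
\item[(ii)] if $\delta>0$, then $\partial_t\phi\in L^2(\Omega_T)$.
\end{itemize}
\end{thm}

The case $d=2$, $\delta=0$ gives \cite[Theorem 4.1]{acgr}. The case $d=3$, $\delta>0$ gives \cite[Theorem 4.2]{acgr}, read as in Remark \ref{rem:assumptions}.

\subsection{Preliminary lemmas}
We use the Sobolev embeddings, the elliptic estimate $\|u\|_{H^2}\le C(\|\Delta u\|+\|u\|)$ on $H^2_N$, and two Gagliardo--Nirenberg inequalities \cite{nirenberg}:
\begin{align}
\|u\|_{L^s}&\le C\|u\|^{1-\theta}\|u\|_{H^1}^{\theta},&&2\le s\le6,\quad\theta=\tfrac d2-\tfrac ds,\label{eqn:gn}\\
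\|u\|_{L^{10}}^5&\le C\|u\|_{L^6}^4\|u\|_{H^2},&&d=3.\label{eqn:gn10}
\end{align}
We also use the Aubin--Lions--Simon theorem \cite[Corollary 4]{simon}: if $X\subset B\subset Y$ are Banach spaces, the first embedding compact and the second continuous, then a sequence bounded in $L^\infty(X)$ whose time derivatives are bounded in $L^r(Y)$, $r>1$, is relatively compact in $C([0,T];B)$.

The first lemma contains the compactness argument.

\begin{lem}\label{lem:compact}
Let $f_{\min}\le a_m\le1$ and $a_m\to a$ a.e.\ in $\Omega_T$, and let $\bF_m\wsto\bF$ in $L^\infty(L^2)$. Suppose that $\bG_m:=a_m\bF_m$ takes values in $W_m^{d\times d}$ and is bounded in $L^2(H^1)$, and that $\partial_tP_m\bF_m$ is bounded in $L^{4/3}((H^1)')$. Then
\[
P_m\bF_m\to\bF\ \text{ in }C([0,T];(H^1)'),\qquad\bF_m\to\bF\ \text{ and }\ \bG_m\to a\bF\ \text{ in }L^2(\Omega_T).
\]
\end{lem}

\begin{proof}
The projections $P_m$ are self-adjoint on $L^2(\Omega_T)$ and converge strongly to the identity, so $P_m\bF_m\wto\bF$ in $L^2(\Omega_T)$. The first claim now follows from the Aubin--Lions--Simon theorem with $X=L^2$ and $B=Y=(H^1)'$. Since $\bG_m=P_m\bG_m$, we have $(\bF_m,\bG_m)=(P_m\bF_m,\bG_m)$, and therefore
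\[
\int_{\Omega_T}a_m|\bF_m-\bF|^2=\int_0^T\langle P_m\bF_m-\bF,\bG_m\rangle-\int_0^T(\bF_m-\bF,a_m\bF).
\]
The first integral on the right tends to zero because $\bG_m$ is bounded in $L^2(H^1)$. The second does so because $\bF_m\wto\bF$ and, by dominated convergence, $a_m\bF\to a\bF$ in $L^2(\Omega_T)$. As $a_m\ge f_{\min}$, we get $\bF_m\to\bF$ in $L^2(\Omega_T)$. Then also $\bG_m=a_m(\bF_m-\bF)+a_m\bF\to a\bF$.
\end{proof}

The second lemma concerns only the potential. If $d=2$ or $p\le5$, one can simply take $\phi_{0,m}=P_m\phi_0$ in part (b).

\begin{lem}\label{lem:psi}
\textup{(a)} $(\psi_+'(u),-\Delta u)\ge0$ for all $u\in H^2_N$.

\textup{(b)} Along a sequence of indices $m\to\infty$ there are $\phi_{0,m}\in W_m$ with $\phi_{0,m}\to\phi_0$ in $H^1$ and $\limsup_m\int_\Omega\psi(\phi_{0,m})\le\int_\Omega\psi(\phi_0)$.
\end{lem}

\begin{proof}
(a) If $\beta$ is smooth and nondecreasing, then $(\beta(u),-\Delta u)=\int_\Omega\beta'(u)|\nabla u|^2\ge0$. The mollifications of $\psi_+'$ are such functions, and they converge to $\psi_+'$ uniformly on the bounded range of $u$.

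(b) Let $u_k\in H^2_N$ solve $u_k-k^{-1}\Delta u_k=\phi_0$. Expansion in the basis $(e_i)$ shows that $u_k\to\phi_0$ in $H^1$. Since $|\psi_-(s)|\le C(1+|s|^{q+2})$ and $H^1\subset L^{q+2}$, we have $\psi_-(u_k)\to\psi_-(\phi_0)$ in $L^1$. By convexity and (a),
\[
\int_\Omega\psi_+(u_k)-\int_\Omega\psi_+(\phi_0)\le(\psi_+'(u_k),u_k-\phi_0)=k^{-1}(\psi_+'(u_k),\Delta u_k)\le0 .
\]
For fixed $k$, $P_mu_k\to u_k$ in $H^2$, hence uniformly. So we can choose $m_1<m_2<\dots$ such that $\phi_{0,m_k}:=P_{m_k}u_k$ satisfies $\|\phi_{0,m_k}-u_k\|_{H^1}+\|\psi(\phi_{0,m_k})-\psi(u_k)\|_{L^1}\le1/k$.
\end{proof}

\subsection{Faedo--Galerkin approximation scheme}
From now on $m$ runs through the indices of Lemma \ref{lem:psi}(b). We look for
\[
\bv_m(t)\in U_m,\qquad\bG_m(t)\in W_m^{d\times d},\qquad\phi_m(t),\,\mu_m(t)\in W_m,
\]
and we set
\begin{equation}\label{eqn:defF}
\bF_m:=\frac{\bG_m}{f(\phi_m)} .
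\end{equation}
In general $\bF_m$ does not lie in $W_m^{d\times d}$. The \emph{approximate problem} asks that these functions satisfy the equations \eqref{eqn:weak}, unchanged, for all $\bu\in U_m$, $\bS\in W_m^{d\times d}$ and $\xi,\chi\in W_m$, with
\[
\phi_m(0)=\phi_{0,m},\qquad\bG_m(0)=P_m\bigl(f(\phi_0)\bF_0\bigr).
\]
By \textbf{A3} and dominated convergence, $\bF_m(0)\to\bF_0$ in $L^2$. Hence the energy
\[
E(\phi,\bF):=\int_\Omega\Bigl(\tfrac12|\nabla\phi|^2+\psi(\phi)+w(\phi,\bF)\Bigr)
\]
satisfies
\begin{equation}\label{eqn:E0}
\limsup_{m\to\infty}E(\phi_m(0),\bF_m(0))\le E(\phi_0,\bF_0)<\infty .
\end{equation}
The proof of Theorem \ref{thm:main} has three steps: we solve the approximate problem, estimate its solutions, and let $m\to\infty$. In the first two steps we drop the index $m$ from the unknowns.

\subsection{Step 1: Local solution of the approximate problem}
Fix $(\phi,\bG)\in W_m\times W_m^{d\times d}$, and with it $\bF$. Then \eqref{eqn:v}, \eqref{eqn:phi} and \eqref{eqn:mu} form a square linear system for $(\bv,z,\mu)\in U_m\times W_m\times W_m$, where $z$ stands for $\partial_t\phi$. The corresponding homogeneous system is
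\[
\nu(\nabla\bv,\nabla\bu)=(\mu\nabla\phi,\bu),\qquad
(z+\bv\cdot\nabla\phi,\xi)+(b(\phi)\nabla\mu,\nabla\xi)=0,\qquad
(\mu,\chi)=\delta(z,\chi).
\]
The choice $(\bu,\xi,\chi)=(\bv,\mu,z)$ gives
\[
\delta\|z\|^2+\nu\|\nabla\bv\|^2+(b(\phi)\nabla\mu,\nabla\mu)=0,
\]
so $\bv=\mathbf 0$ and $\nabla\mu=\mathbf 0$. The second equation then yields $z=0$, and the third $\mu=0$. Thus the system is uniquely solvable for every $\delta\ge0$. Its coefficients and right-hand side are continuous functions of $(\phi,\bG)$, and so is its solution.

By \eqref{eqn:defF}, the left-hand side of \eqref{eqn:F} equals
\[
\Bigl(\frac{\partial_t\bG}{f(\phi)},\bS\Bigr)-\Bigl(\frac{f'(\phi)\,z}{f(\phi)^2}\,\bG,\bS\Bigr).
\]
The first term is a scalar product of $\partial_t\bG$ and $\bS$ on $W_m^{d\times d}$. Hence \eqref{eqn:F} determines $\partial_t\bG$, again as a continuous function of $(\phi,\bG)$. The approximate problem is therefore an ordinary differential equation for $(\phi,\bG)$ with a continuous right-hand side. By Peano's theorem it has a local $C^1$ solution, which can be continued as long as it stays bounded. Note that $\bF$ is of class $C^1$ in $(\mathbf x,t)$ up to the boundary.

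\subsection{Step 2: A priori estimates}
\paragraph{Energy estimate.}
Since $\partial_\bF w=\bG$ pointwise, the chain rule and \eqref{eqn:mu} with $\chi=\partial_t\phi$ give
\[
\frac{d}{dt}E(\phi,\bF)+\delta\|\partial_t\phi\|^2=(\partial_t\phi,\mu)+(\partial_t\bF,\bG).
\]
By \eqref{eqn:phi} with $\xi=\mu$ and \eqref{eqn:F} with $\bS=\bG$, the right-hand side is
\[
-(b(\phi)\nabla\mu,\nabla\mu)-\lambda\|\nabla\bG\|^2-\Bigl[(\mu\nabla\phi,\bv)-(\bF,(\bv\cdot\nabla)\bG)-(\bG\bF^T,\nabla\bv)\Bigr].
\]
As $\bv$ is solenoidal with compact support, the functions $\bv\cdot\nabla(\bF:\bG)$ and $\bv\cdot\nabla[w(\phi,\bF)]$ have integral zero. This means that
\[
(\bF,(\bv\cdot\nabla)\bG)=-((\bv\cdot\nabla)\bF,\bG)=(\partial_\phi w\,\nabla\phi,\bv).
\]
So the bracket equals $\nu\|\nabla\bv\|^2$, by \eqref{eqn:v} with $\bu=\bv$, and we obtain
\begin{equation}\label{eqn:energy}
\frac{d}{dt}E(\phi,\bF)+\nu\|\nabla\bv\|^2+\lambda\|\nabla\bG\|^2+(b(\phi)\nabla\mu,\nabla\mu)+\delta\|\partial_t\phi\|^2=0 .
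\end{equation}
We have $E\ge\frac12\|\nabla\phi\|^2+\frac12f_{\min}\|\bF\|^2-C$ and $|\bG|\le|\bF|$. The choice $\xi=1$ shows that the mean of $\phi$ is constant. Hence $(\phi,\bG)$ stays bounded and the solution exists on $[0,T]$. By \eqref{eqn:E0}, $\|\phi\|_{H^1}+\|\bF\|\le C$ on $[0,T]$. Now $\chi=1$ gives
\[
|(\mu,1)|\le\|\psi'(\phi)\|_{L^1}+\|\partial_\phi w\|_{L^1}\le C,
\]
by \textbf{A2} and \textbf{A3}. With the Poincar\'e inequalities, \eqref{eqn:energy} therefore yields
\begin{equation}\label{eqn:apriori}
\|\phi\|_{L^\infty(H^1)}+\|\bF\|_{L^\infty(L^2)}+\|\bv\|_{L^2(H^1)}+\|\bG\|_{L^2(H^1)}+\|\mu\|_{L^2(H^1)}+\sqrt\delta\,\|\partial_t\phi\|_{L^2(\Omega_T)}\le C.
\end{equation}
Since $|\bF|\le|\bG|/f_{\min}$, inequality \eqref{eqn:gn} for $\bG$ gives, at every time,
\begin{equation}\label{eqn:Fs}
\|\bF\|_{L^s}\le C\|\bG\|_{H^1}^{\theta},\qquad2\le s\le6,\quad\theta=\tfrac d2-\tfrac ds .
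\end{equation}

\paragraph{Time derivatives.}
Let $s=3$ if $d=3$, and let $s\in(2,4]$ be arbitrary if $d=2$. Then $H^1\subset L^r$ for $\frac1r+\frac1s=\frac12$. Given $\xi,\bS\in H^1$, we test \eqref{eqn:phi} with $P_m\xi$ and \eqref{eqn:F} with $P_m\bS$. H\"older's inequality and \eqref{eqn:Fs} give
\begin{align*}
\|\partial_t\phi\|_{(H^1)'}&\le C\|\bv\|_{H^1}\|\nabla\phi\|+b_1\|\nabla\mu\|,\\
\|\partial_tP_m\bF\|_{(H^1)'}&\le C\|\bv\|_{H^1}\|\bG\|_{H^1}^\theta+\lambda\|\nabla\bG\| .
\end{align*}
By \eqref{eqn:apriori}, it follows that
\begin{equation}\label{eqn:dt}
\|\partial_t\phi\|_{L^2((H^1)')}\le C,\qquad\|\partial_tP_m\bF\|_{L^{2/(1+\theta)}((H^1)')}\le C(\theta).
\end{equation}
The value $\theta=\frac12$, which gives the exponent $\frac43$, is allowed in both dimensions. If $d=2$, every $\theta\in(0,\frac12]$ is allowed.

\paragraph{Second derivatives of the phase field.}
We take $\chi=-\Delta\phi\in W_m$ in \eqref{eqn:mu} and discard the term with $\psi_+'$ by Lemma \ref{lem:psi}(a). This gives
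\[
\|\Delta\phi\|\le\|\mu\|+\delta\|\partial_t\phi\|+\|\partial_\phi w\|+\|\psi_-'(\phi)\| .
\]
By \eqref{eqn:Fs} with $s=4$, we have $\|\partial_\phi w\|\le C(1+\|\bG\|_{H^1}^{d/2})$. Next, $|\psi_-'(\phi)|\le C(1+|\phi|^{q+1})$. If $d=2$, this implies $\|\psi_-'(\phi)\|\le C$. If $d=3$, then $q+1<5$, so \eqref{eqn:gn10} implies, for every $\varepsilon>0$,
\[
\|\psi_-'(\phi)\|\le\varepsilon\|\phi\|_{L^{10}}^5+C(\varepsilon)\le C\varepsilon\|\phi\|_{H^2}+C(\varepsilon).
\]
Taking $\varepsilon$ small and using the elliptic estimate, we find in both dimensions
\begin{equation}\label{eqn:H2}
\|\phi\|_{H^2}\le C\bigl(1+\|\mu\|+\delta\|\partial_t\phi\|+\|\bG\|_{H^1}^{d/2}\bigr),\qquad\text{and hence}\qquad\|\phi\|_{L^{4/d}(H^2)}\le C .
\end{equation}

\subsection{Step 3: Limit problem in two and three dimensions}
\paragraph{Convergence.}
By \eqref{eqn:apriori}, \eqref{eqn:dt} and the Aubin--Lions--Simon theorem, along a subsequence,
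\begin{gather*}
\bv_m\wto\bv\ \text{ in }L^2(H^1_{0,\diver}),\qquad\mu_m\wto\mu,\ \ \bG_m\wto\bG\ \text{ in }L^2(H^1),\qquad\bF_m\wsto\bF\ \text{ in }L^\infty(L^2),\\
\phi_m\wsto\phi\ \text{ in }L^\infty(H^1),\qquad\phi_m\to\phi\ \text{ in }C([0,T];L^2)\text{ and a.e.\ in }\Omega_T .
\end{gather*}
Lemma \ref{lem:compact} with $a_m=f(\phi_m)$ shows that $\bG=f(\phi)\bF$ and
\[
P_m\bF_m\to\bF\ \text{ in }C([0,T];(H^1)'),\qquad\bF_m\to\bF,\ \ \bG_m\to\bG\ \text{ in }L^2(\Omega_T).
\]
By \eqref{eqn:Fs}, $\bF_m$ is bounded in $L^2(L^6)$, so interpolation gives $\bF_m\to\bF$ in $L^2(L^4)$. Consequently
\begin{equation}\label{eqn:wconv}
\partial_\phi w(\phi_m,\bF_m)\to\partial_\phi w(\phi,\bF)\quad\text{in }L^1(L^2).
\end{equation}
Indeed, twice the difference equals
\[
f'(\phi_m)\,(\bF_m-\bF):(\bF_m+\bF)+\bigl(f'(\phi_m)-f'(\phi)\bigr)\bigl(|\bF|^2-d\bigr),
\]
and these terms tend to zero in $L^1(L^2)$ by H\"older's inequality and dominated convergence, respectively. Dominated convergence also gives $b(\phi_m)\to b(\phi)$ in $L^2(\Omega_T)$. Finally, by \textbf{A2} and \eqref{eqn:apriori}, $\psi'(\phi_m)$ is bounded in $L^r(\Omega_T)$ for some $r>1$. Hence $\psi'(\phi_m)\to\psi'(\phi)$ in $L^1(\Omega_T)$ by Vitali's theorem.

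\paragraph{Regularity and initial conditions.}
The derivatives $\partial_t\phi_m$ and $\partial_tP_m\bF_m$ converge to $\partial_t\phi$ and $\partial_t\bF$ as distributions, hence weakly in the spaces of \eqref{eqn:dt}. The limit inherits the bounds \eqref{eqn:apriori}, \eqref{eqn:dt} and \eqref{eqn:H2}. These give all the integrability asserted in the theorem, except for $\bF\in L^2(H^1)$ when $d=2$. In that case the product rule for $\bF=\bG/f(\phi)$ and \eqref{eqn:gn} with $s=4$ give
\[
\|\nabla\bF\|^2\le C\bigl(\|\nabla\bG\|^2+\|\bG\|_{L^4}^2\|\nabla\phi\|_{L^4}^2\bigr)\le C\bigl(\|\nabla\bG\|^2+\|\bG\|_{H^1}\|\phi\|_{H^2}\bigr)\in L^1(0,T).
\]
The functions $\bF$ and $\phi$ are continuous in $(H^1)'$ and $L^2$ and bounded in $L^2$ and $H^1$, so they are weakly continuous in the latter spaces. Since $P_m\bF_m$ and $\phi_m$ converge uniformly in time, $\bF(0)=\bF_0$ and $\phi(0)=\phi_0$.

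\paragraph{The equations.}
Fix $k$ and test functions $\bu\in U_k$, $\bS\in W_k^{d\times d}$, $\xi,\chi\in W_k$. They are bounded together with their gradients. For $m\ge k$ we multiply the approximate equations by $\omega\in C_c^\infty(0,T)$ and integrate in time. The linear terms converge, because $(\partial_t\bF_m,\bS)=\langle\partial_tP_m\bF_m,\bS\rangle$. So do the two nonlinear terms of \eqref{eqn:mu}, which converge in $L^1(\Omega_T)$. For the others we use the identities
\[
(\mu_m\nabla\phi_m,\bu)=-(\phi_m\nabla\mu_m,\bu),\qquad(\bv_m\cdot\nabla\phi_m,\xi)=-(\phi_m\bv_m,\nabla\xi),
\]
which hold for the limit functions as well. We are left with the products
\[
\phi_m\nabla\mu_m,\quad\phi_m\bv_m,\quad b(\phi_m)\nabla\mu_m,\quad\bG_m\bF_m^T,\quad\bF_m\otimes\bv_m,\quad(\nabla\bv_m)\bF_m,\quad\partial_\phi w(\phi_m,\bF_m)\nabla\phi_m .
\]
In each of the first six, one factor converges strongly and the other weakly in $L^2(\Omega_T)$. In the last, \eqref{eqn:wconv} is paired with $\nabla\phi_m\wsto\nabla\phi$ in $L^\infty(L^2)$. Thus all seven converge weakly in $L^1(\Omega_T)$ to the products of the limits.

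Since $\omega$ is arbitrary, \eqref{eqn:weak} holds for all $t$ outside a single null set and all test functions from $\bigcup_kU_k$, $\bigcup_kW_k^{d\times d}$ and $\bigcup_kW_k$. For a.e.\ $t$ we have $\phi(t)\in H^2\subset L^\infty$, $\bF(t)\in L^6$ and $\bv(t),\mu(t),\bG(t)\in H^1$. Then every term of \eqref{eqn:weak} is continuous in the $H^1$ norm of its test function; in particular $(\mu-\partial_\phi w)\nabla\phi\in L^{6/5}$. By density, \eqref{eqn:weak} holds for all the test functions in the statement. This proves Theorem \ref{thm:main}.\qed

\begin{rem}
The initial data are also attained strongly. For every $t$ we have $\phi_m(t)\wto\phi(t)$ in $H^1$ and $\bF_m(t)\wto\bF(t)$ in $L^2$. Under such convergence $\int_\Omega f(\phi)$ converges and $\sqrt{f(\phi)}\,\bF$ converges weakly in $L^2$. With Fatou's lemma, the quantities $\|\nabla\phi\|^2$, $\int_\Omega\psi(\phi)$ and $\|\sqrt{f(\phi)}\,\bF\|^2$ are therefore lower semicontinuous. So \eqref{eqn:E0} and \eqref{eqn:energy} give $E(\phi(t),\bF(t))\le E(\phi_0,\bF_0)$. By weak continuity in time, each of the three quantities must then tend to its initial value as $t\downarrow0$. Hence $\phi(t)\to\phi_0$ in $H^1$ and $\bF(t)\to\bF_0$ in $L^2$.
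\end{rem}

\subsection{The condition on the initial energy}
The following example justifies Remark \ref{rem:assumptions}. It plays no part in the existence proof.

\begin{prop}\label{prop:example}
Let $d=3$, $\delta>0$, $b\equiv f\equiv1$, $\psi(s)=|s|^{13/2}$, $\bF_0\in L^2$ and $\phi_0(\mathbf x)=|\mathbf x-\mathbf x_0|^{-6/13}$, where $\Omega$ satisfies \textbf{A0} and $\mathbf x_0\in\Omega$. Then \textbf{A1}--\textbf{A4} hold except for $\psi(\phi_0)\in L^1$, and there is no solution with the properties listed in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
\textbf{A2} holds with $p=11/2$ and $\psi_-=0$. The function $|\nabla\phi_0|^2$ is a multiple of $|\mathbf x-\mathbf x_0|^{-38/13}$, which is integrable, while $\psi(\phi_0)=|\mathbf x-\mathbf x_0|^{-3}$ is not.

We use the chain rule of \cite[Lemme 3.3]{brezis}: if $J$ is proper, convex and lower semicontinuous on a Hilbert space $H$, if $u\in H^1(0,T;H)$ and $g\in L^2(0,T;H)$, and if $g(t)\in\partial J(u(t))$ for a.e.\ $t$, then $J(u(\cdot))$ is absolutely continuous on $[0,T]$. Take $H=L^2$ and $J(u):=\frac12\|\nabla u\|^2+\int_\Omega\psi(u)$, extended by $+\infty$ outside $H^1$. A solution would satisfy $\phi\in H^1(0,T;L^2)$ and $g:=\mu-\delta\partial_t\phi\in L^2(\Omega_T)$. For a.e.\ $t$ we would have $\phi(t)\in H^2$, and \eqref{eqn:mu} together with the convexity of $\psi$ would give $g(t)\in\partial J(\phi(t))$. Hence $J(\phi_0)<\infty$, a contradiction.
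\end{proof}

\section{Conclusion}\label{sec:conclusion}
With the Piola stress as the discrete unknown, global weak solutions of \eqref{eqn:system}--\eqref{eqn:bc} are obtained from one Galerkin scheme and one limit. The scheme keeps the relation $\bG_m=f(\phi_m)\bF_m$ pointwise and keeps $\bG_m$ in the test space. These two facts give the energy identity, the integrability of $\bF_m$ and its strong convergence, for every $\delta\ge0$. The conditions $\lambda>0$ and $f_{\min}>0$ remain essential to the argument, as they are in \cite{acgr}.

\end{document}
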